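# A scalar criterion for Vaisman metrics, and complete pluricanonical manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** A. Moroianu and S. Moroianu proved that a compact locally conformally Kähler manifold whose Lee form satisfies $(\nabla\theta)^{1,1}=0$ is Vaisman. We replace these $n^2$ equations by the single inequality $(\nabla\theta)^{1,1}(\theta^\sharp,\theta^\sharp)\ge0$. Under a mild condition on the zeros of $\theta$, not needed for surfaces or for real-analytic metrics, we prove that $\theta$ is the Lee form of a Vaisman metric and determine the given metric explicitly. If $|\theta|$ is constant, the given metric is itself Vaisman. We also show that complete pluricanonical manifolds are Vaisman, which answers a question of the same authors.

## 1. Introduction

Let $(M,J,g)$ be a connected locally conformally Kähler (lcK) manifold of complex dimension $n=m+1\ge2$. Thus $\Omega=g(J\cdot,\cdot)$ satisfies $d\Omega=\theta\wedge\Omega$ with $d\theta=0$. We always assume $\theta\not\equiv0$. Put $\xi=\theta^\sharp$, $J\theta=-\theta\circ J$, and
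$$B(X,Y)=(\nabla\theta)^{1,1}(X,Y)=\tfrac12\big(\nabla\theta(X,Y)+\nabla\theta(JX,JY)\big).$$
The metric is *Vaisman* if $\nabla\theta=0$, *pluricanonical* if $B=0$, and *Gauduchon* if $\operatorname{div}\xi=0$.

### Known results

A compact lcK manifold is Vaisman in each of the following cases.

* It is pluricanonical (A. and S. Moroianu [MM], following an announcement by Ornea and Verbitsky). The complete case is left open in [MM, §4].
* The field $\xi$ is holomorphic, and either $|\theta|$ is constant or $g$ is Gauduchon (Moroianu–Moroianu–Ornea [MMO]).
* The metric is Gauduchon and $J\theta([\xi,J\xi])=0$; or $|\theta|$ is constant and the trace-free part of $B$ vanishes (Addison–Drăghici–Lejmi [ADL], who also treat non-integrable $J$). Their integral identity also covers Gauduchon metrics with $\int_M B(\xi,\xi)\ge0$.

Each of these criteria assumes either the Gauduchon condition or a full tensor equation on $\nabla\theta$. Our main result needs neither.

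### New results

Let $Z$ be the zero set of $\theta$. Call $\theta$ **tame** if $Z$ is a countable, possibly empty, union of embedded $C^2$ submanifolds $Y$ of positive codimension with the following property: if $x_j\notin Z$ and $x_j\to x\in Y$, then every accumulation point of $(\theta/|\theta|)(x_j)$ vanishes on $T_xY$.

A form with no zeros, or with isolated zeros, is tame. So is every real-analytic Lee form, because a real-analytic function $f$ locally admits a stratification which is compatible with its critical set and satisfies Thom's condition $(a_f)$ [KP], [L].

**Theorem A.** *Let $M$ be compact and suppose that*
$$B(\xi,\xi)\ge0. \tag{$*$}$$
*Assume that one of the following holds:* (a) *$\theta$ is tame;* (b) *$n=2$;* (c) *$B(\xi,\cdot)=0$. Then $\theta$ has no zeros, and*
$$\hat\Omega=-d(J\theta)+\theta\wedge J\theta$$
*is the fundamental form of a Vaisman metric whose Lee form is $\theta$ and has unit length. Moreover,*
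$$\Omega=a\,\hat\Omega-da\wedge J\theta,\qquad\text{where } da=a'\theta,\quad a>0,\quad a-a'>0, \tag{1}$$
*for smooth functions $a,a'$. If $|\theta|$ is constant, or if the periods of $\theta$ are dense in $\mathbb R$, then $a$ is constant and $g$ is Vaisman.*

*Conversely, for any Vaisman metric $\hat\Omega$ with unit Lee form $\theta$, formula (1) defines an lcK metric with Lee form $\theta$ and $B(\xi,\cdot)=0$.*

When $|\theta|$ is constant, $Z=\emptyset$ and $\nabla\theta(\xi,\xi)=0$. This gives the following.

**Corollary.** *A compact lcK manifold is Vaisman if and only if $|\theta|$ is constant and $\nabla\theta(J\xi,J\xi)\ge0$.*

Pluricanonical metrics have constant $|\theta|$, so the corollary contains the main theorem of [MM]. It also contains the constant-length theorem of [MMO].

**Theorem B.** *A complete Gauduchon lcK metric with $B(\xi,\cdot)=0$ is Vaisman. In particular, every complete pluricanonical lcK manifold is Vaisman.*

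No bound on the curvature or on $|\theta|$ is assumed here. The pluricanonical special case can also be deduced from Burns' theorem on Monge–Ampère foliations with parabolic leaves [Bu], [KaP]. The additional content of Theorem B is the reduction to that case.

### Sharpness

1. Nonconstant functions $a$ occur in (1), already on the Hopf manifold $S^1\times S^{2n-1}$. These metrics are conformal to the examples of [MMO].
2. The sign in $(*)$ matters. Tricerri's metric $y^{-2}(dx^2+dy^2)+y|dz|^2$ on an Inoue surface $S^0$ has $|\theta|=1$ and $B(\xi,\xi)=-\frac12$. It is not Vaisman.
3. The metric $dx^2+dy^2+e^xg_{\mathbb C^m}$ on $\mathbb C\times\mathbb C^m$ is complete, has $\theta=dx$ and $B(\xi,\cdot)=0$, and is not Vaisman. So compactness is needed in Theorem A, and the Gauduchon condition is needed in Theorem B.

I do not know whether $(*)$ alone suffices when $n\ge3$ and $\theta$ is smooth but not tame.

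### Method

We study a quasi-plurisubharmonic (quasi-psh) envelope whose background metric is conformally rescaled by the envelope itself, and show that its contact set is all of $M$. The use of envelopes on non-Kähler manifolds is inspired by Guedj–Lu [GL]. Testing a current against a Monge–Ampère solution is inspired by Chiose [Ch].

The construction also produces a positive current in the Bott–Chern class of $-dJ\theta$. The existence of such a current, conjectured by Ornea and Verbitsky, was recently proved in [GO] and [PSY], and we claim no novelty for it.

## 2. The Lee flow

Write $d^cu=J\,du$ and $dV=\Omega^n/n!$, and let $|E|$ be the volume of a set $E$. Put
$$\eta=J\theta=\iota_\xi\Omega,\qquad h=|\theta|^2,\qquad \rho=-d\eta,\qquad\hat\Omega=\rho+\theta\wedge\eta .$$
Then $\rho$ is a closed $(1,1)$-form and $d\hat\Omega=\theta\wedge\hat\Omega$. A standard formula (see [ADL]) reads
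$$\rho=h\Omega-\theta\wedge\eta-2B(J\cdot,\cdot). \tag{2}$$
Hence $(*)$ means $\rho(\xi,J\xi)\le0$, and $B(\xi,\cdot)=0$ means $\iota_\xi\rho=0$. Cartan's formula gives
$$\begin{gathered}
\mathcal L_\xi\Omega=h\Omega-\theta\wedge\eta-\rho,\qquad \mathcal L_\xi\eta=-\iota_\xi\rho,\qquad\mathcal L_\xi\theta=dh,\\
\mathcal L_{J\xi}\Omega=0,\qquad \mathcal L_{J\xi}\eta=dh-\iota_{J\xi}\rho .
\end{gathered}\tag{3}$$

On $M\setminus Z$ let $H=\ker\theta\cap\ker\eta$, and let $\lambda_1\le\dots\le\lambda_m$ be the eigenvalues of $\rho|_H$ relative to $\Omega|_H$. Define the open set
$$P=\{x\notin Z:\hat\Omega_x>0\}.$$
At a point outside $Z$ where $\iota_\xi\rho=0$, the eigenvalues of $\hat\Omega$ are $h,\lambda_1,\dots,\lambda_m$. Let $\varphi_s$ be the flow of $\xi$.

**Lemma 1.** *Suppose that $\iota_\xi\rho=0$ on an open set $U\subset M\setminus Z$. Then on $U$*
$$\operatorname{div}\xi=mh-\sum\lambda_i,\qquad\mathcal L_\xi(\Omega\wedge\rho^m)=0.$$
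*For $x\in U$ define $G=G_x$ by $G(0)=0$ and $G'(s)=\exp\big(-\int_0^sh(\varphi_rx)\,dr\big)$. As long as the orbit of $x$ stays in $U$,*
$$1-\lambda_i(x)G(s)>0,\qquad \lambda_i(\varphi_sx)=\frac{\lambda_i(x)\,G'(s)}{1-\lambda_i(x)G(s)}. \tag{4}$$

*Proof.* The first formula is the trace of the first identity in (3). The top-degree form $\mathcal L_\xi(\Omega\wedge\rho^m)=(\mathcal L_\xi\Omega)\wedge\rho^m$ is killed by $\iota_\xi$, so it vanishes.

The flow preserves $\xi,\eta,\rho$, so it acts on the bundle $\ker\eta/\mathbb R\xi\cong H$. Both $\Omega$ and $\rho$ descend to this bundle. On the fibre at $x$, the nondegenerate forms $\omega_s=\varphi_s^*\Omega$ satisfy $\omega_s'=h(\varphi_sx)\,\omega_s-\rho$. Thus $G'\omega_s=\Omega-G\rho$, which gives (4). ∎

**Proposition 2.** *Let $M$ be compact. If $\iota_\xi\rho=0$ on some connected component $U$ of $P$, then $U=M$ and the conclusions of Theorem A hold.*

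*Proof.* An orbit starting in $U$ cannot reach $Z$ in finite time, and by (4) its eigenvalues $\lambda_i$ cannot tend to $0$ in finite time. So $U$ is invariant. It carries the finite invariant positive volume form $\Omega\wedge\rho^m$. By Poincaré recurrence, recurrent points are dense in $U$.

By (3), $\iota_{[J\xi,\xi]}\Omega=\mathcal L_{J\xi}\eta=dh$ on $U$. Since $\rho$ is closed, $[J\xi,\xi]$ lies in $\ker\rho=\operatorname{span}(\xi,J\xi)$. Hence $dh|_H=0$. For a nonvanishing local section $X$ of $H$,
$$\theta([X,JX])=0,\qquad\eta([X,JX])=\rho(X,JX)>0.$$
Therefore $dh$ vanishes on $\ker\theta$. So $h$ is constant on the leaves of $\ker\theta|_U$, and by (3) the flow permutes these leaves.

The flow saturations of the leaves are open, and any two are equal or disjoint. Thus each equals $U$. A recurrent point returns to its own leaf $\Sigma$ at some time $T>0$, so $U=\bigcup_{0\le s\le T}\varphi_s(\Sigma)$. Consequently $h\ge h_0>0$ on $U$.

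Set $a(x)=G_x(+\infty)$. This function is continuous, constant on leaves, and satisfies $0<a\le1/h_0$. We have $a(\varphi_sx)=(a(x)-G(s))/G'(s)$, so (4) gives
$$(\lambda_i^{-1}-a)(\varphi_sx)=\frac{(\lambda_i^{-1}-a)(x)}{G'(s)}.$$
Since $G'(s)\to0$ as $s\to+\infty$, we get $\lambda_i=1/a$ at recurrent points, and hence on all of $U$. In particular $a=m/\sum\lambda_i$ is smooth, and $\hat\Omega\ge h_0\Omega$ on $U$. It follows that $\overline U\subset P$, so $U=M$.

Now $da=a'\theta$ for some function $a'$, and $\xi(a)=ha-1$. Thus $h^{-1}=a-a'$, and $\Omega=a\rho+h^{-1}\theta\wedge\eta$ is formula (1).

The lcK metric $\hat\Omega$ has Lee form $\theta$ and Lee field $\xi/h$, so its Lee form has length $1$. Formula (2) applied to $\hat\Omega$ shows that it is pluricanonical. It is therefore Vaisman by [MM].

If $h$ is constant, evaluating $h^{-1}=a-a'$ at the extrema of $a$ shows that $a$ is constant. If the periods of $\theta$ are dense, the leaves of the nowhere vanishing closed form $\theta$ are dense, and again $a$ is constant. ∎

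**The converse in Theorem A.** Formula (1) reads $\Omega=a\rho+(a-a')\theta\wedge\eta$. This form is positive, and $d\Omega=a\,\theta\wedge\rho=\theta\wedge\Omega$. Its Lee field is proportional to that of $\hat\Omega$, so it lies in $\ker\rho$. ∎

**Theorem A in case (c).** We have $G(s)\to-\infty$ as $s\to-\infty$, so (4) forces $\lambda_i\ge0$ on $M\setminus Z$. Let $r$ be the maximal number of positive $\lambda_i$ at a point. Then $\rho^{r+1}=0$ on $M$. If $r<m$, Stokes' theorem gives the contradiction
$$0=\int_M\rho^{r+1}\wedge\Omega^{m-r}=(m-r)\int_M\theta\wedge\eta\wedge\rho^r\wedge\Omega^{m-r}>0 .$$
So $P\ne\emptyset$, and Proposition 2 applies. ∎

## 3. Proof of Theorem B

Fix $x\notin Z$ and write $\lambda_i=\lambda_i(x)$. Along the orbit of $x$ we have $h=-G''/G'$. By Lemma 1, the equation $\operatorname{div}\xi=0$ integrates to
$$(G')^m=\prod_i(1-\lambda_iG).$$
The largest eigenvalue $\Lambda=\lambda_m$ is positive, since $\sum\lambda_i=mh(x)$. Suppose that its multiplicity is $k<m$. On the maximal forward orbit, for some $c>0$,
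$$0\le G<\frac1\Lambda,\qquad G'\ge c(1-\Lambda G)^{k/m},\qquad h\le\frac{\Lambda G'}{1-\Lambda G}.$$
Its duration $\int dG/G'$ is therefore finite. So is its length:
$$\int\sqrt h\,ds\le C\int_0^{1/\Lambda}(1-\Lambda G)^{-\frac12(1+k/m)}\,dG<\infty .$$
By completeness the orbit stays in a compact set and can be extended, a contradiction.

Hence all $\lambda_i$ equal $h$, and (2) gives $B=0$ outside $Z$. Since $B$ also vanishes in the interior of $Z$, the metric is pluricanonical.

We now use the local computations of [MM, §3]. For any pluricanonical metric, $h$ is constant, $[\xi,J\xi]=0$, and the symmetric endomorphism $S=\nabla\xi$ satisfies
$$(\mathcal L_\xi^2+\mathcal L_{J\xi}^2)\operatorname{tr}S^2\ge8\operatorname{tr}S^4.$$
The fields $\xi,J\xi$ have constant length, so they generate an $\mathbb R^2$-action. Pull back $\operatorname{tr}S^2$ by an orbit map. We obtain a function $u\ge0$ on $\mathbb R^2$ with $\Delta u\ge\frac4nu^2$.

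The classical Keller–Osserman barrier $b=6nR^2(R^2-|z|^2)^{-2}$ satisfies $\Delta b\le\frac4nb^2$ in the disc $|z|<R$ and blows up at its boundary. So $u-b$ has no positive maximum, and $u(0)\le6n/R^2$. Letting $R\to\infty$ gives $S=0$. ∎

## 4. A conformal envelope

In this section $M$ is any compact lcK manifold; $(*)$ is not used. In local coordinates, $\beta=dd^c|z|^2$.

### Tools

We use the following standard facts; see [BT] and [D, Chapters I and III].

* For a continuous quasi-psh function $w$, wedge products of $dw$, $d^cw$, powers of $dd^cw$ and continuous forms are currents of order zero. They converge weakly under uniform convergence of $w$, provided $dd^cw$ is uniformly bounded below.
* (Richberg.) If $w$ and $\chi$ are continuous and $\chi+dd^cw\ge0$, then $w$ is a uniform limit of smooth $w_j$ with $\chi+dd^cw_j\ge-\Omega/j$.
* Continuous boundary values on a ball have a continuous psh extension $\psi$ with $(dd^c\psi)^n=0$. It dominates every other continuous psh extension.
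* If $u_1\le u_2$ are psh in a ball $D$, continuous on $\overline D$ and equal on $\partial D$, then
$$\int_D(dd^cu_2)^k\wedge\beta^{n-k}\le\int_D(dd^cu_1)^k\wedge\beta^{n-k}. \tag{5}$$
* If $u$ is quasi-psh, $\chi$ is continuous and $\chi+dd^cu\ge0$, then $\chi\ge0$ at every local maximum of $u$.

We also use a theorem of Di Nezza and Trapani [DT]. If $\gamma$ is a Kähler form on a compact manifold and $u\le0$ is bounded and $\gamma$-psh, then
$$\mathbf 1_{\{u=0\}}(\gamma+dd^cu)^n=\mathbf 1_{\{u=0\}}\gamma^n. \tag{6}$$

### The envelope

Fix $C_0\ge1$ with $\rho+C_0\Omega\ge0$, and let $0<t\le1$. Call a bounded quasi-psh function $u$ a *subsolution* if
$$A_u:=\rho+dd^cu+te^{-u}\Omega\ge0 .$$
Subtracting a positive constant preserves this property.

**Lemma 3.** *There is a largest nonpositive subsolution $w_t$ on $M$. It is continuous, and $w_t\ge\log(t/C_0)$.*

*Proof.* The constant $\log(t/C_0)$ is a subsolution. The maximum of two subsolutions is a subsolution: mollify locally, take a regularized maximum, and pass to the limit by dominated convergence.

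Subsolutions $u\ge\log(t/C_0)$ satisfy $dd^cu\ge-\rho-C_0\Omega$. By Choquet's lemma, the regularized supremum $w=w_t$ of the nonpositive ones is almost everywhere the limit of an increasing sequence of them. So it is itself a subsolution. Gluing with $\max(u,w)$ gives the following principle:

> (G) If $u\le0$ is a subsolution in a coordinate ball $D$ and $u\le w$ near $\partial D$, then $u\le w$ in $D$.

Let $w_*$ be the lower semicontinuous regularization of $w$. Suppose that the upper semicontinuous function $w-w_*$ has maximum $\delta>0$. Centre a unit coordinate ball $D$ at a maximum point. By compactness,
$$\limsup_{v\to0}\ \sup_{z\in\overline D}\big(w(z+v)-w(z)\big)\le\delta .$$
For $0<\varepsilon<\delta$ put $u(z)=w(z+v)-\delta+\varepsilon(\frac12-|z|^2)$. Then $u\le w(\cdot+v)-\delta/2\le0$. If $\tau$ denotes translation by $v$,
$$A_u\ge\rho-\tau^*\rho-\varepsilon\beta+te^{-w(\cdot+v)}\big(e^{\delta/2}\Omega-\tau^*\Omega\big).$$
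This is nonnegative for a fixed small $\varepsilon$ and all small $v$. Also $u\le w$ near $\partial D$ for small $v$. By (G), $u(-v)\le w(-v)$. Letting $v\to0$ gives
$$w(0)-\delta+\varepsilon/2\le w_*(0)=w(0)-\delta,$$
a contradiction. ∎

For a continuous subsolution $u$ put
$$\theta_u=\theta-du,\qquad\eta_u=J\theta_u,\qquad \Theta_u=e^{mu}\big(A_u^m+m\,\theta_u\wedge\eta_u\wedge A_u^{m-1}\big).$$

**Lemma 4.** *The current $\Theta_u$ is positive, $d\Theta_u=m\,\theta\wedge\Theta_u$, and*
$$\int_MA_u^n=t\int_Me^{-nu}\,\Theta_u\wedge\Omega\ \ge\ t^n\int_Me^{-nu}\,\Omega^n. \tag{7}$$

*Proof.* By Richberg's theorem, after subtracting small constants, $u$ is a uniform limit of smooth subsolutions. So we may assume that $u$ is smooth.

Put $\Omega_u=e^{-u}\Omega$. Then
$$A_u=-d\eta_u+t\Omega_u,\qquad d\Omega_u=\theta_u\wedge\Omega_u,\qquad dA_u=t\,\theta_u\wedge\Omega_u.$$
The semipositive form $\alpha=e^u(A_u+\theta_u\wedge\eta_u)$ satisfies $d\alpha=\theta\wedge\alpha$, and $\Theta_u=\alpha^m$. This proves the first two claims.

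Let $I_k=\int A_u^{n-k}\wedge\Omega_u^k$ and $E_k=\int\theta_u\wedge\eta_u\wedge A_u^{m-k}\wedge\Omega_u^k\ge0$. Stokes' theorem for $\eta_u\wedge A_u^{m-k}\wedge\Omega_u^k$ gives
$$I_k-tI_{k+1}=kE_k+(m-k)\,t\,E_{k+1}\qquad(0\le k\le m),$$
where the last term is absent for $k=m$. The case $k=0$ is the equality in (7). Together these identities give $I_0\ge t^nI_n$. ∎

Write $A_t,\Theta_t$ for the currents of $u=w_t$, and let $K_t=\{w_t=0\}$. Since $w_t$ is maximal at points of $K_t$, we have $\rho+t\Omega\ge0$ on $K_t$.

**Lemma 5.** *We have*
$$A_t^n=\mathbf 1_{K_t}(\rho+t\Omega)^n,\qquad \mathbf 1_{K_t}\Theta_t=\mathbf 1_{K_t}(\hat\Omega+t\Omega)^m .$$

*Proof.* Write $w=w_t$ and $\chi=\rho+te^{-w}\Omega$.

*Away from $K_t$.* Fix $0<\varepsilon<1$ and a compact set $E$, contained in a chart and disjoint from $K_t$. Let $D$ be a ball of small radius $r$ centred at $p\in E$. Choose a Hermitian quadratic form $Q$ in $z-p$ with $\chi\le dd^cQ\le\chi+\varepsilon\beta$ on $D$.

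The function $\phi=w+Q$ is psh. Let $\psi\ge\phi$ solve $(dd^c\psi)^n=0$ with the same boundary values, and put
$$u=\psi-Q+2\varepsilon(|z-p|^2-r^2).$$
Since $\phi\le\psi\le\max_{\partial D}\phi$, we have $\sup_D|u-w|\to0$ as $r\to0$, uniformly in $p$. So for small $r$ we have $u\le0$ and
$$A_u\ge\varepsilon\beta+t(e^{-u}-e^{-w})\Omega\ge0.$$
Applying (G) to $u-s$ and letting $s\downarrow0$ gives $u\le w$. Thus
$$\psi+2\varepsilon(|z-p|^2-r^2)\le\phi\le\psi,$$
with equality on $\partial D$. Using (5) twice,
$$\int_DA_t^n\le\int_D(dd^c\phi)^n\le\int_D(dd^c\psi+2\varepsilon\beta)^n\le C\varepsilon\sum_{k<n}\int_D(dd^c\phi)^k\wedge\beta^{n-k}.$$
The right side is at most $C'\varepsilon\int_D(dd^cw+C'\beta)^n$, with $C'$ independent of $\varepsilon,r,p$. Cover $E$ by such balls with bounded overlap and let $\varepsilon\to0$. This shows that $A_t^n=0$ outside $K_t$.

*On $K_t$.* Embed a coordinate ball $D$ in a flat torus. Take a smooth $v\le0$, compactly supported in $D$, with $v<w$ on a smaller ball. Then $\max(w,v)$, extended by zero, is quasi-psh on the torus. Apply (6) to it for all sufficiently positive constant forms $\gamma$, and compare the homogeneous parts in $\gamma$. We obtain
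$$\mathbf 1_{K_t}(dd^cw)^k=0\qquad(k\ge1).$$

Next let $T=(dd^cw+C\beta)^{m-1}\wedge\beta$ with $C$ large. Wedge the identity
$$j\,e^{jw}dw\wedge d^cw=dd^c(e^{jw}/j)-e^{jw}dd^cw$$
with $T$ and integrate against a cutoff function. The right side stays bounded as $j\to\infty$, so $\mathbf 1_{K_t}\,dw\wedge d^cw\wedge T=0$. By the Cauchy–Schwarz inequality, all terms of $\Theta_t$ containing $dw$ or $d^cw$ vanish on $K_t$.

So on $K_t$ the currents $A_t^n$ and $\Theta_t$ are computed as if $w$ were identically zero. ∎

By (7) and Lemma 5, $K_t\neq\emptyset$. As $t\downarrow0$, the functions $w_t$ decrease to a limit $w_0$, and the sets $K_t$ decrease to the nonempty compact set
$$K=\{w_0=0\}.$$
Since $dd^cw_t\ge-\rho-C_0\Omega$, the function $w_0$ is quasi-psh. Moreover $te^{-w_t}\le\min(C_0,te^{-w_0})\to0$ almost everywhere. Hence
$$\rho+dd^cw_0\ge0\ \text{ on }M,\qquad \rho\ge0\ \text{ on }K. \tag{8}$$

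## 5. Proof of Theorem A in cases (a) and (b)

Assume $(*)$, that is, $\rho(\xi,J\xi)\le0$. Constants $C$ are independent of $t$.

The derivatives of a smooth function vanish almost everywhere on its zero set. In particular $\rho=0$ almost everywhere on $Z$. We set $\lambda_i=0$ on $Z$, so that the pointwise formulas below hold almost everywhere there too.

### Step 1. The basic inequality

Put
$$p_t=\prod_i(\lambda_i+t),\qquad q_t=\sum_i\prod_{j\ne i}(\lambda_j+t),\qquad\Pi_t=\int_{K_t}p_t\,dV,$$
$$N_t=\frac1{m!}\int_Me^{-nw_t}\Theta_t\wedge\Omega,\qquad R_t=\frac1{m!}\int_{M\setminus K_t}e^{-nw_t}\Theta_t\wedge\Omega .$$
Since $w_t\le0$, the mass of $\Theta_t$ is at most $CN_t$, and its mass outside $K_t$ is at most $CR_t$.

On $K_t$, write $\rho+t\Omega\ge0$ in a unitary frame whose first vector is proportional to $\xi$. By $(*)$ the first diagonal entry is at most $t$, and the complementary minor is $p_t$. Fischer's determinant inequality gives $\det(\rho+t\Omega)\le tp_t$.

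The sum of the principal $m\times m$ minors of this matrix is at least $p_t$. Adding $\theta\wedge\eta$ increases that sum by $hq_t$. Hence
$$\frac1{m!}(\hat\Omega+t\Omega)^m\wedge\Omega\ge(p_t+hq_t)\,dV\quad\text{on }K_t.$$
Now (7) and Lemma 5 give
$$0<N_t\le n\Pi_t,\qquad R_t+\int_{K_t}hq_t\,dV\le m\Pi_t. \tag{9}$$

### Step 2. The set $K$ is invariant, and $R_t\to0$

We use Bony's invariance theorem [Bo]. It says that a closed set is invariant under the flow of $\xi$ if, whenever a closed coordinate ball meets the set only at one boundary point $x$, the vector $\xi(x)$ is tangent to the sphere.

Suppose that this tangency fails for $K$ and a ball $\overline D=\{|z-p|\le r\}$. For large $k$, the Hopf barrier
$$\psi=e^{-k|z-p|^2}-e^{-kr^2} \tag{10}$$
satisfies $dd^c\psi(\xi,J\xi)>0$ on a small closed ball $V$ centred at $x$.

The function $w_0$ has a negative upper bound on $\partial V\cap\overline D$, and $\psi<0$ outside $\overline D$. So for small $\varepsilon>0$, the function $w_0+\varepsilon\psi$ is negative on $\partial V$ and zero at $x$. At an interior maximum, (8) gives $\rho\ge\varepsilon\,dd^c\psi$. This contradicts $(*)$, so $K$ is invariant.

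By (8) and $(*)$, $\iota_\xi\rho=0$ on $K$. Hence $\mathcal L_\xi\rho=d\iota_\xi\rho=0$ almost everywhere on $K$. By (3), almost everywhere on $K$,
$$\mathcal L_\xi(\Omega^2\wedge\rho^{m-1})=2(m-1)!\,(hq_0-mp_0)\,dV .$$
The left side has integral zero over the invariant set $K$. Thus (9) and dominated convergence give
$$0\le R_t\le\int_{K_t}(mp_t-hq_t)\,dV\longrightarrow0\qquad(t\to0).$$

### Step 3. Propagation

By Lemma 5 and Step 2, $\Theta_t\to\mathbf 1_K\hat\Omega^m$ as currents. The equation $d\Theta_t=m\theta\wedge\Theta_t$ passes to the limit. Since $\hat\Omega^m$ satisfies the same equation,
$$d(\mathbf 1_K)\wedge\hat\Omega^{n-1}=0 .$$
On $P$, wedging with $\hat\Omega^{n-1}$ is an isomorphism from $1$-forms to $(2n-1)$-forms. So $\mathbf 1_K$ is almost everywhere constant on each component of $P$.

It now suffices to prove
$$|K\cap P|>0. \tag{11}$$
Indeed, the closed set $K$ then contains a component of $P$. On that component $\iota_\xi\rho=0$, and Proposition 2 finishes the proof.

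### Step 4. Case (a): no concentration at the zeros of $\theta$

By (9), the currents $\Theta_t/\Pi_t$ have bounded mass. Choose a sequence $t\to0$ along which they converge to a positive current $\Theta$, and along which the probability measures $\mu_t=\mathbf 1_{K_t}p_t\,dV/\Pi_t$ converge to a measure $\mu$. We claim that $\mu(Z)=0$.

Let $Y$ be one of the submanifolds in the definition of tameness. Locally write $Y=\{y_1=\dots=y_k=0\}$ with independent differentials $dy_i$, and write $\theta=df$. The current $e^{-mf}\Theta$ is closed.

Let $\kappa_\varepsilon(y)=\sqrt{y^2+\varepsilon^2}$. Integrating by parts shows that $dd^c\kappa_\varepsilon(y_i)\wedge e^{-mf}\Theta$, tested against a cutoff function, stays bounded as $\varepsilon\to0$. We have $|\kappa_\varepsilon'|\le1$, $\kappa_\varepsilon''\ge0$ and $\kappa_\varepsilon''(0)=1/\varepsilon$. It follows that
$$\mathbf 1_Y\,\gamma\wedge\Theta=0,\qquad\text{where }\gamma=\sum_idy_i\wedge d^cy_i .$$

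Fix $\varepsilon>0$. By tameness, each point of $Y$ has a neighbourhood in which
$$h^{-1}\theta\wedge\eta\le C\gamma+\varepsilon\Omega\quad\text{outside }Z.$$
On $K_t\setminus Z$ we have $h^{-1}\theta\wedge\eta\wedge\Theta_t=m!\,p_t\,dV$, and $|Z|=0$. Hence $m!\,\mu\le(C\gamma+\varepsilon\Omega)\wedge\Theta$ in that neighbourhood. So $m!\,\mathbf 1_Y\mu\le\varepsilon\,\Omega\wedge\Theta$ for every $\varepsilon$. This gives $\mu(Y)=0$ and proves the claim.

Consequently there is $\delta>0$ such that, for all small $t$ in our sequence,
$$\int_{K_t\cap\{h\ge\delta\}}p_t\,dV\ge\tfrac12\Pi_t. \tag{12}$$

### Step 5. Case (a): a uniform volume bound

Put $c=\delta/(4m)$ and consider the compact sets
$$L_t=K_t\cap\{h\ge\delta,\ \lambda_1+t\ge c\}.$$
On the rest of $K_t\cap\{h\ge\delta\}$ we have $p_t\le cq_t\le hq_t/(4m)$. By (9), this part contributes at most $\Pi_t/4$ to (12). So $\int_{L_t}p_t\,dV\ge\Pi_t/4$. Writing $\ell=|L_t|$, we obtain
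$$0<N_t\le C\ell. \tag{13}$$

On $L_t$, the semipositive form $\hat\Omega+t\Omega$ is uniformly bounded above, and its determinant is at least $hp_t\ge\delta c^m$. Hence
$$\Theta_t\ge C^{-1}\mathbf 1_{L_t}\Omega^m. \tag{14}$$

Fix finitely many pairs of coordinate balls $D'\Subset D$ such that the $D'$ cover $M$. For each pair, write $\theta=df$ near $\overline D$ and fix a nonnegative $\zeta\in C_c^\infty(D)$ equal to $1$ on $D'$.

Choose a smooth $F>0$ on $\overline D$ with $F\ge1/\ell$ on $L_t\cap\overline D$ and $\int_DF\le C$. By [CNS], the *real* Monge–Ampère problem
$$\det(\operatorname{Hess}\phi)=F,\qquad\phi|_{\partial D}=0$$
has a smooth convex solution. Alexandrov's estimate gives $|\phi|\le C(\int_DF)^{1/(2n)}\le C$.

Being convex, $\phi$ is psh. The arithmetic–geometric mean inequality gives $\Delta\phi\ge2n\,\ell^{-1/(2n)}$ on $L_t\cap D$. Since $e^{-mf}\Theta_t$ is closed and positive, (13) and (14) yield
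$$C^{-1}\ell^{-1/(2n)}|L_t\cap D'|\le\int\zeta\,dd^c\phi\wedge e^{-mf}\Theta_t=\int\phi\,dd^c\zeta\wedge e^{-mf}\Theta_t\le C\ell .$$
Summing over the cover gives $\ell^{-1/(2n)}\le C$. So $|L_t|$ has a positive lower bound along our sequence.

The sets $L_t$ decrease to $K\cap\{h\ge\delta,\ \lambda_1\ge c\}$. This set lies in $P$, because $\iota_\xi\rho=0$ on $K$. This proves (11) in case (a).

### Step 6. Case (b)

We first show that $\theta$ is not exact. Suppose that $\theta=df$. Since $f$ is nonconstant, there is an open coordinate ball $\{|z-p|<r\}$ inside $\{f<\max f\}$ with a maximum point $x$ on its boundary.

For large $k$, the barrier (10) satisfies $dd^c\psi(\nabla\psi,J\nabla\psi)>0$ on the shell $r/2\le|z-p|\le r$. For small $\varepsilon>0$, the function $f+\varepsilon\psi$ is at most $\max f$ on the boundary of the shell. It exceeds $\max f$ at some points of the shell near $x$, because $df(x)=0$. At an interior maximum we have $\xi=-\varepsilon\nabla\psi$ and $\rho=-dd^cf\ge\varepsilon\,dd^c\psi$. This contradicts $(*)$.

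So the harmonic part $\theta_{\rm harm}$ of $\theta$ is nonzero. Now let $m=1$. For smooth $u$,
$$\int_M\theta_u\wedge\eta_u\wedge\Omega=\|\theta-du\|_{L^2}^2\ge\|\theta_{\rm harm}\|_{L^2}^2 .$$
By approximation, the same lower bound holds for $u=w_t$. Hence $N_t\ge\|\theta_{\rm harm}\|^2_{L^2}$. By (9),
$$\int_K\lambda_1\,dV=\lim_{t\to0}\Pi_t>0.$$
Since $K\cap\{\lambda_1>0\}\subset P$, this gives (11) and completes the proof of Theorem A. ∎
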